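# Probabilistic motional averaging at arbitrary probe power

Claude

*Autonomous unpublished manuscript*

**Abstract.** A resonator dispersively coupled to a qubit shows separate transmission lines, which merge when the qubit is driven strongly enough. The line shape is known for a vanishingly weak probe. At finite power it has been obtained numerically or by factorizing correlators. We derive it without factorization, for a dispersive shift much larger, and qubit decoherence much smaller, than the resonator linewidth. The result is a weighted sum of two Kerr-oscillator responses, with explicit weights and an error that vanishes uniformly in the photon number. It determines the merging threshold at every probe power. At low power the threshold rises about nine times more slowly than the Maxwell-Bloch equations predict, or more slowly still, and for a sufficiently coherent qubit it falls. At high power it grows linearly, with a coefficient fixed by a cubic equation. For a strong probe we also obtain the line shape at arbitrary dispersive shift.

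## I. Introduction

Superconducting circuits allow effects from atomic physics and magnetic resonance to be studied on a single controllable system. One of these is motional averaging: when a resonance frequency switches quickly between two values, two spectral lines are replaced by one [1, 2]. A related effect occurs in a resonator with dispersive shift $\chi$ and damping $\kappa$ when its qubit is driven coherently with Rabi frequency $\Omega$. Szombati *et al.* observed it and named it quantum rifling [3]. Karpov *et al.* described it as probabilistic motional averaging [4].

The central quantity is the drive $\Omega_2$ at which the lines merge. Reference [3] solves the problem at vanishing photon number and estimates $\Omega_2\sim\chi^2/\kappa$. Reference [4] gives formulas for $\Omega\ll\Omega_2$ and $\Omega\gg\Omega_2$. It computes the power dependence of $\Omega_2$ numerically from the semi-quantum Maxwell-Bloch equations [5], which factorize the higher correlators. Later work showed that a driven qubit gives the resonator a state-dependent Kerr nonlinearity [6, 7]. Reference [6] also treats the narrowing of overlapping lines, by numerical simulation. We know of no controlled analytical description of the merging at finite probe power.

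Our calculation uses several known ingredients. The stationary state of one Kerr oscillator is due to Drummond and Walls [8], and we use it in the series form of Ref. [9]. Photon shot noise is known to flip a driven qubit [10]. Switching between dressed-state branches is familiar from the driven Jaynes-Cummings oscillator [11].

In this paper we derive the transmission from the full master equation and obtain $\Omega_2$ from it. Two regimes appear. In (i), the weak-probe regime, photon-number fluctuations set the power dependence of $\Omega_2$, and factorization can give even the wrong sign. In (ii), the strong-probe regime, $\Omega_2$ is proportional to the photon number.

## II. Model

We take the dispersive two-level model of Refs. [3, 4] at zero temperature. In the frame rotating with both tones ($\hbar=1$),

$$
H=\delta\omega_{\rm r}\,n+\xi(a+a^\dagger)+\frac{\Omega}{2}(\sigma_x+B\sigma_z),\qquad B=\frac{\delta+2\chi n}{\Omega}, \tag{1}
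$$

$$
\dot\rho=-i[H,\rho]+2\kappa\mathcal D[a]\rho+\Gamma_1\mathcal D[\sigma_-]\rho+\tfrac12\Gamma_\phi\mathcal D[\sigma_z]\rho . \tag{2}
$$

Here $n=a^\dagger a$, $\mathcal D[o]\rho=o\rho o^\dagger-\{o^\dagger o,\rho\}/2$, and $\Gamma_2=\Gamma_\phi+\Gamma_1/2$. The probe has amplitude $\xi$ and detuning $\delta\omega_{\rm r}=\omega_{\rm r}-\omega$. The qubit-drive detuning at zero photons is $\delta$. We take $\chi,\xi,\Omega>0$. Averages refer to any stationary state with finite photon-number moments.

The natural variables are

$$
x=\frac{\delta\omega_{\rm r}}{\kappa},\quad N=\frac{\xi^2}{\kappa^2},\quad U=\frac{\chi^2}{\kappa\Omega},\quad s=\frac{\chi\delta}{\kappa\Omega},\quad k=2UN,\quad h=\frac{\chi}{\Omega}. \tag{3}
$$

The probe power $N$ is the photon number of the bare resonator on resonance. With $\hat z=ia/\sqrt N$, the transmission normalized to the bare peak is $A/A_0=|\langle\hat z\rangle|$. We write $L(u)=1/(1+iu)$ and set $\kappa=1$ in derivations.

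For a resonator operator $f$, define

$$
\mathcal Mf=i[xn+\xi(a+a^\dagger),f]+2a^\dagger fa-\{n,f\},\quad \mathcal Jf=i[n,f],\quad B\circ f=\tfrac12\{B,f\}.
$$

Stationarity of $\langle f\rangle$ and $\langle\sigma_if\rangle$ gives the exact relations

$$
\langle\mathcal Mf\rangle+\chi\langle\sigma_z\mathcal Jf\rangle=0, \tag{4a}
$$

$$
\langle\sigma_x(\mathcal M-\Gamma_2)f\rangle=\Omega\langle\sigma_yB\circ f\rangle, \tag{4b}
$$

$$
\langle\sigma_y(\mathcal M-\Gamma_2)f\rangle=\Omega\langle\sigma_zf\rangle-\Omega\langle\sigma_xB\circ f\rangle, \tag{4c}
$$

$$
\langle\sigma_z(\mathcal M-\Gamma_1)f\rangle-\Gamma_1\langle f\rangle+\chi\langle\mathcal Jf\rangle=-\Omega\langle\sigma_yf\rangle. \tag{4d}
$$

On the monomials $f_{jl}=\hat z^{\dagger j}\hat z^{\,l}$ these operations act as

$$
\begin{aligned}
\mathcal Mf_{jl}&=jf_{j-1,l}+lf_{j,l-1}-[j+l+i(l-j)x]f_{jl},\\
\mathcal Jf_{jl}&=i(j-l)f_{jl},\\
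\chi B\circ f_{jl}&=[s+(j+l)U]f_{jl}+kf_{j+1,l+1}.
\end{aligned} \tag{5}
$$

Equation (4a) gives $\langle f_{jj}\rangle={\rm Re}\langle f_{j-1,j}\rangle$. The Cauchy-Schwarz inequality then gives $\langle f_{jj}\rangle\le\langle f_{j-1,j-1}\rangle\le1$. Applying it again, we find for every bounded operator $X$

$$
|\langle\hat z^{\dagger j}X\hat z^{\,l}\rangle|\le\|X\|. \tag{6}
$$

This bound does not depend on $N$, and it controls the remainders below.

## III. Quantum approach: solution at arbitrary probe power

We consider well-resolved lines and a coherent qubit,

$$
\varepsilon=\frac{\kappa}{\chi}+\frac{\Gamma_2}{\kappa}\to0 ,
$$

with no condition on the ratio of the two terms. For an arbitrary fixed $\Lambda$, the other parameters range over

$$
|s|,\,U,\,k\le\Lambda,\qquad\text{with either } k\le\tfrac32\ \text{ or }\ N\le\Lambda . \tag{7}
$$

The last condition excludes classical bistability. Section V shows that the merging occurs inside this domain.

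### Resonator response

We eliminate $\langle\sigma_z\mathcal Jf\rangle$ from Eq. (4a) using (4c), and $\langle\sigma_yB\circ f\rangle$ from Eq. (4b) using (4d). With $\mathcal Kf=\chi B\circ\mathcal Jf=i[sn+Un^2,f]$, we obtain, still exactly,

$$
\langle\mathcal Mf\rangle+\langle\sigma_x\mathcal Kf\rangle=-h\langle\sigma_y(\mathcal M-\Gamma_2)\mathcal Jf\rangle, \tag{8a}
$$

$$
\langle\sigma_x(\mathcal M-\Gamma_2)f\rangle+\langle\mathcal Kf\rangle=\Gamma_1\langle B\circ f\rangle-\langle\sigma_z(\mathcal M-\Gamma_1)(B\circ f)\rangle. \tag{8b}
$$

For $f=f_{jl}$ and bounded $x$, both right-hand sides are $O(1/\chi)$. This follows from Eqs. (5), (6) and $h=U/\chi$. Define

$$
\mu^\pm_{jl}=\tfrac12\langle(1\pm\sigma_x)f_{jl}\rangle,\qquad u^\pm_m=x\pm(s+mU).
$$

The sum and difference of Eqs. (8) become

$$
j\mu^\pm_{j-1,l}+l\mu^\pm_{j,l-1}-[j+l+i(l-j)u^\pm_{j+l}]\mu^\pm_{jl}\mp i(l-j)k\mu^\pm_{j+1,l+1}=O(\varepsilon). \tag{9}
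$$

The remainder grows at most quadratically with $j+l$.

Without the remainder, Eq. (9) is the moment hierarchy of a damped Kerr oscillator with Hamiltonian $H_\pm=xn+\xi(a+a^\dagger)\pm(sn+Un^2)$. This oscillator has a stationary density operator with moments [8, 9]

$$
\mu^\pm_{jl}\propto\sum_{m\ge0}\frac{(2N)^m}{m!}\,\psi^*_{m+j}\psi_{m+l},\qquad \psi_m=\prod_{p=1}^mL(u_p^\pm). \tag{10}
$$

To check this, use $\psi_{m-1}=(1+iu^\pm_m)\psi_m$. The first three terms of Eq. (9) then multiply the $m$th summand by $\pm i(l-j)Um$. The fourth term cancels this after a shift of $m$.

The normalized field and the photon number of each oscillator are therefore

$$
z_\pm=\sum_{m\ge0}\frac{p^\pm_m}{1+iu^\pm_{m+1}},\qquad p^\pm_m\propto\frac{(2N)^m}{m!\prod_{p=1}^m[1+(u^\pm_p)^2]},\qquad n_\pm=N\,{\rm Re}\,z_\pm , \tag{11}
$$

where $\sum_mp_m^\pm=1$.

### Occupation probabilities

Equation (9) does not fix the probabilities $\mu^\pm_{00}$, because the switching rates are as small as its remainder. To find them, introduce the bounded operators

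$$
S=(1+B^2)^{-1/2},\qquad C=BS .
$$

Equation (8b) with $f=S$ and Eq. (4c) with $f=\mathcal MC$ give

$$
\Gamma_2\langle\sigma_xS\rangle+\Gamma_1\langle(1+\sigma_z)C\rangle=\langle\sigma_x(\mathcal MS+B\circ\mathcal MC)\rangle+\frac{\langle\sigma_y(\mathcal M-\Gamma_2)\mathcal MC\rangle}{\Omega}. \tag{12}
$$

Since $\langle B^2\rangle=O(\chi^{-2})$ and $\Gamma_1\le2\Gamma_2$, the left side is $\Gamma_2\langle\sigma_x\rangle+O(\Gamma_2/\chi)$.

For the right side, any function $g(n)$ satisfies

$$
\mathcal Mg=N\Phi(\nabla g),\qquad \nabla g=g(n+1)-g(n),\qquad \Phi(X)=X\hat z+\hat z^\dagger X-2\hat z^\dagger X\hat z .
$$

Using $\hat zB=(B+2h)\hat z$, we find

$$
\mathcal MS+B\circ\mathcal MC=N\Phi(R)-2hN\hat z^\dagger(\nabla C)\hat z,\qquad R=\nabla S+(B+h)\nabla C .
$$

As functions of $B$, the operators $S$ and $C$ obey $S'=-BC'$. Hence

$$
R=\int_B^{B+2h}(B+h-t)\,C'(t)\,dt ,
$$

which has norm $O(h^3)$ because $C''$ is bounded. Also, $\nabla C=2h[1+O(B^2+h^2)]$. By Eq. (6), the first term on the right of Eq. (12) is thus $-4h^2\langle\sigma_xn\rangle+O(h^2N/\chi)$.

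The operation $\mathcal M$ obeys the product rule on $X\hat z$ and on $\hat z^\dagger X$. Since $\|\nabla C\|=O(h)$ and $\|\nabla^2C\|=O(h^2)$, the numerator of the last term in Eq. (12) is $O(Nh+N^2h^2)$. With $Nh=k/2\chi$ and $1/\Omega=h/\chi$, that term is also $O(h^2N/\chi)$. Therefore

$$
\Gamma_2\langle\sigma_x\rangle+4h^2\langle\sigma_xn\rangle=O\!\left(\frac{\Gamma_2+h^2N}{\chi}\right). \tag{13}
$$

This is a balance condition with a small *relative* error, even when $\Gamma_2=0$.

### Transmission

Equations (11) and (13) lead to the main formula,

$$
\boxed{\ \frac{A}{A_0}\simeq|Z|,\quad Z=P_+z_++P_-z_-,\quad P_\pm=\frac{w_\mp}{w_++w_-},\quad w_\pm=\frac{\Gamma_2}{2}+\frac{2\kappa\chi^2}{\Omega^2}\,n_\pm .\ } \tag{14}
$$

*As $\varepsilon\to0$, the difference $\langle\hat z\rangle-Z$ tends to zero uniformly over all real $x$ and over the domain (7). At fixed $x,s,U,N$ it is $O(\varepsilon)$.*

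In contrast to the weak-drive formula of Ref. [4], the probabilities refer to dressed states and the fields add with their phases. The second term in $w_\pm$ agrees with the golden-rule shot-noise rate [10].

To prove the uniform statement, take any sequence of admissible parameters with $\varepsilon\to0$. It suffices to find a subsequence along which the error vanishes.

Equation (8a) with $f=\hat z$ gives, for all parameter values,

$$
|\langle\hat z\rangle-L(x)|\le h+\frac{|s|+U+k+h(1+\Gamma_2)}{\sqrt{1+x^2}} . \tag{15}
$$

The same bound with $h=0$ holds for $z_\pm$. This settles sequences with $|x|\to\infty$.

Otherwise, Eq. (6) lets us choose a subsequence along which $x,s,U,k$ and all $\mu^\pm_{jl}$ converge. The normalized moments (10) are also bounded by one, so we may take them to converge too. Both sets of limits solve Eq. (9) with zero remainder. We show that such a limit is determined by $\mu_{00}$, distinguishing three cases by the limiting values of $k$ and $U$.

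**(a) $k=0$.** Equation (9) expresses each moment through lower ones.

**(b) $k>0$, $U=0$.** Here $N\to\infty$ and $k\le3/2$. Normally and antinormally ordered moments differ by $O(1/N)$. The Husimi distributions therefore converge to a positive measure on the disk $|z|\le1$. Equation (9) states that this measure is invariant under

$$
\dot z=1-\{1+i[x\pm(s+k|z|^2)]\}z .
$$

The flow maps the disk into itself. Its divergence is $-2$, so it has no periodic orbits or homoclinic loops. Its fixed points are $z=L(u_\pm)$, where

$$
u_\pm=x\pm\Big(s+\frac{k}{1+u_\pm^2}\Big). \tag{16}
$$

The right side has slope at most $3\sqrt3\,k/8<1$ in modulus, so the solution is unique. By the Poincaré-Bendixson theorem it attracts every trajectory, and the measure is concentrated there.

**(c) $k>0$, $U>0$.** Here $N$ has a finite positive limit. Consider any exponentially bounded solution with $\mu_{00}=0$. The hierarchy is symmetric under $\mu_{jl}\to\mu_{lj}^*$, so we may take the solution Hermitian. The absolutely convergent inversion formula

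$$
\langle l|Y|j\rangle=\sum_{p\ge0}\frac{(-1)^p\,{\rm Tr}(Ya^{\dagger\,j+p}a^{l+p})}{p!\sqrt{j!\,l!}} \tag{17}
$$

identifies exponentially bounded moments one-to-one with operators obeying $|\langle l|Y|j\rangle|\le{\rm const}\cdot b^{j+l}/\sqrt{j!\,l!}$ for some $b$. We obtain a traceless Hermitian operator with

$$
GY+YG^\dagger=2aYa^\dagger,\qquad G=n+iH_\pm . \tag{18}
$$

The rapid decay places $Y$ in the domain of the Lindblad generator, so $Y$ is stationary. The evolution is positive and does not increase the trace [12]. The decomposition $Y=Y_1-Y_2$ into positive and negative parts is the unique one of minimal total trace, so $Y_1$ and $Y_2$ are separately stationary. Their photon moments are finite, since ${\rm Tr}(n^p|Y|)\le\|n^pY\|_1$.

Let $E$ project on the kernel of $Y_1$, and suppose $Ea^pY_1^{1/2}=0$, which is true for $p=0$. Multiply Eq. (18) for $Y_1$ by $Ea^p$ on the left and by its adjoint on the right. The left side vanishes, so $Ea^{p+1}Y_1^{1/2}=0$. Thus all powers of $a$ map the range of $Y_1^{1/2}$ into the support of $Y_1$. The same holds for $Y_2$, whose support is orthogonal.

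If $Y\ne0$, it has eigenvectors $v_1,v_2$ with eigenvalues of opposite sign. By the preceding paragraph, $\langle v_2|a^{\dagger j}a^l|v_1\rangle=0$ for all $j,l$. Since $v_i\propto Yv_i$, Eq. (17) applies to $|v_1\rangle\langle v_2|$ and makes it zero. This contradiction shows that $Y=0$.

In all three cases, the limiting moments equal $\mu^\pm_{00}$ times the normalized moments (10), and $n_\pm/N$ has a positive limit. Dividing Eq. (13) by $\Gamma_2+4h^2N$ now gives $\mu^\pm_{00}-P_\pm\to0$. This proves uniform convergence.

For the error at fixed parameters, divide Eq. (9) by its square bracket. Work with sequences having $\mu_{00}=0$, in the norm $\sup 2^{-j-l}|\mu_{jl}|$. The two lowering terms together have norm at most $1/2$. The raising term is compact, because its coefficient is $O(1/(j+l))$. Case (c) shows that the kernel is trivial, so the Fredholm alternative gives a bounded inverse. The remainder is $O(\varepsilon)$ in this norm. Together with Eq. (13), this gives the stated error.

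## IV. Semi-classical approach: solution at arbitrary dispersive shift

For a strong probe, the condition $\chi\gg\kappa$ can be dropped. Let $N\to\infty$ at fixed $\chi$, $x$, $s$, $k>0$ and qubit rates with $\Gamma_2>0$. Then $\Omega\propto N$.

By Eq. (6), the qubit-matrix-valued Husimi distribution has limit points supported on the unit disk. Denote the Pauli components of any such limit by $\lambda_0,\lambda_x,\lambda_y,\lambda_z$. In Eq. (5), $\mathcal M$ and $\mathcal J$ become first-order differential operators, and $B$ becomes the function $(s+k|z|^2)/\chi$.

Dividing Eqs. (4d) and (4c) by $\Omega$ gives $\lambda_y=0$ and $\lambda_z=B\lambda_x$. We can therefore write $\lambda_x=S\lambda$ and $\lambda_z=C\lambda$. Positivity of the matrix distribution makes $\lambda_\pm=(\lambda_0\pm\lambda)/2$ positive measures.

The limits of Eqs. (4a) and (8b) extend from polynomials to continuously differentiable functions $g$. Put $f=g$ in the first and $f=Sg$ in the second. Since $S^2+C^2=1$, we have $S\mathcal M(Sg)+C\mathcal M(Cg)=\mathcal Mg$. The sum and difference of the two equations then read

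$$
\int(\mathcal M\pm\chi C\mathcal J-w_\pm)g\,d\lambda_\pm+\int w_\mp g\,d\lambda_\mp=0, \tag{19}
$$

$$
w_\pm=\frac{\Gamma_1}{4}(1\pm C)^2+\frac{\Gamma_\phi}{2}S^2 . \tag{20}
$$

This is a random-switching model of the Anderson-Kubo type [1]. Both its frequency shifts $\pm\chi C$ and its rates depend on the field. The rates have the usual dressed-state form.

Now let $\Gamma_2/\kappa\to0$ at fixed $\Gamma_1/\Gamma_2$, with $k\le3/2$. Because $|C'|\le1$, the argument of case (b) applies and concentrates each measure at one point. Equation (19) with $g=1$ fixes the two masses. We obtain

$$
\frac{A}{A_0}=\frac{|w_-L(u_+)+w_+L(u_-)|}{w_++w_-},\qquad u_\pm=x\pm\frac{\chi}{\kappa}\,C(B_\pm),\qquad B_\pm=\frac{\kappa}{\chi}\Big(s+\frac{k}{1+u_\pm^2}\Big), \tag{21}
$$

where $w_\pm$ is given by Eq. (20) at $B=B_\pm$.

For a resonant drive and any $\chi/\kappa$, the two tones thus enter only through $\Omega/N$. Relaxation makes the two weights unequal, by a relative amount of order $\kappa/\chi$ when $\chi\gg\kappa$.

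## V. Results

We now take $\delta=0$ and determine the threshold. For a small resolution $\eta$, let $\Omega_2$ be the supremum of drives at which the maximum of $A/A_0$ exceeds its value at $\omega=\omega_{\rm r}$ by more than $\eta$. We take $\varepsilon\to0$ and then $\eta\to0$. The parameter

$$
r=\frac{\kappa^3}{\chi^2\Gamma_2}
$$

is assumed to have a finite limit, which may be zero. It enters through $w_\pm\propto1+4rU^2n_\pm$.

The uniform convergence of Sec. III gives

$$
\boxed{\ \Omega_2=\frac{\chi^2}{\kappa}F(N),\qquad \frac1{F(N)}=\inf\Big\{U>0:\ \max_x|Z(x)|>|Z(0)|\Big\}.\ } \tag{22}
$$

The infimum is positive. Indeed, $Z$ is smooth, equals $L(x)$ at $U=0$, and has uniformly small tails by Eq. (15).

The infimum is also finite. For $U\to\infty$ we have $Z(0)=O(U^{-2})$. For $0<t<1$, the quantity $UZ(tU)$ tends to a nonzero multiple of $1-t^2-4rN$, which cannot vanish for all $t$.

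Exchanging the branches gives $Z(-x)=Z(x)^*$. The line is therefore symmetric, and near its center $|Z(x)|^2=|Z(0)|^2+Qx^2+O(x^4)$.

### (i) Weak probe

At $N=0$, with $q=U^2$, Eq. (14) gives

$$
\frac{|Z(x)|^2-|Z(0)|^2}{x^2}=\frac{q^2+4q-1-x^2}{(1+q)^2[(x^2-1-q)^2+4x^2]} .
$$

The line splits at $q=\sqrt5-2$. At that point the right side has a single, nondegenerate maximum, located at $x=0$. By smoothness and the tail bound, the threshold at small $N$ is therefore still given by $Q=0$.

To first order in $N$, Eqs. (11) and (14) give

$$
z_+=L(x+U)+\frac{2N\,[L(x+2U)-L(x+U)]}{1+(x+U)^2},\qquad P_\pm=\frac12\mp rq\,(n_+-n_-).
$$

With equal weights, $Q={\rm Re}\,z_+\,{\rm Re}\,z_+''+({\rm Im}\,z_+')^2$, where primes denote $x$-derivatives at $x=0$. The unequal weights add $-4rqN[{\rm Re}\,L'(U)]^2$. Carrying out the differentiation,

$$
Q=\frac{q^2+4q-1}{(1+q)^4}+NQ_1+O(N^2),
$$

$$
Q_1=\frac{8(40q^3+14q^2+3q-1)}{(1+q)^3(1+4q)^3}-\frac{4(3q^2+9q-2)}{(1+q)^5}-\frac{16rq^2}{(1+q)^4}. \tag{23}
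$$

The implicit function theorem gives $F'(0)=(1+q)^4Q_1/(4\sqrt5\,q^{3/2})$ at $q=\sqrt5-2$. Hence

$$
F(N)=\sqrt{2+\sqrt5}+(0.410-0.869\,r)\,N+O(N^2). \tag{24}
$$

The constant term, $2.058$, also follows from the weak-probe solution of Ref. [3]. The linear term lies beyond that solution. It is negative for $r>0.472$, so a stronger probe then makes the lines merge at a *weaker* drive. The reason is that shot noise depopulates whichever branch is closer to resonance with the probe, which lowers the side peaks.

We can compare Eq. (24) with the semi-quantum equations of Ref. [4] in the same limit. They replace $\chi B\circ\hat z$ by $U(1+2\langle n\rangle)\hat z$, and their Bloch equations give $\langle\sigma_x\rangle\to0$. Equations (8) with $f=\hat z$ then yield

$$
Z=\tfrac12[L(x+d)+L(x-d)],\qquad d=U(1+2N\,{\rm Re}\,Z).
$$

At $q=\sqrt5-2$, the same expansion gives

$$
Q_1=\frac{8\sqrt5\,q}{(1+q)^5}-\frac{4q(6q-2)}{(1+q)^6},\qquad F'(0)=3.68 ,
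$$

independently of $r$. Factorization thus overestimates the slope about ninefold at $r=0$, and gives the wrong sign for $r>0.472$. This matters if $\Omega_2$ is used for power calibration, as Ref. [4] suggests.

### (ii) Strong probe

For $N\to\infty$ at fixed $0<k\le3/2$, we have $P_\pm\to1/2$ and $z_\pm\to L(u_\pm)$, with $u_\pm$ from Eq. (16). Write

$$
u_\pm=\tan\varphi_\pm,\qquad c=\cos(\varphi_+-\varphi_-),\qquad y=\cos(\varphi_++\varphi_-).
$$

Both $u_\pm$ have positive $x$-derivatives, and $u_-(x)=-u_+(-x)$. So $y$ decreases from one as $|x|$ grows, quadratically at first. The transmission and the difference of the two equations (16) become

$$
|Z|^2=\tfrac14(1+2cy+c^2),\qquad 2\sqrt{1-c^2}=k(c+y)(1+cy), \tag{25}
$$

where $c+y=2\cos\varphi_+\cos\varphi_->0$. Logarithmic differentiation of the second relation gives

$$
\frac{dc}{dy}=-\frac1D\Big(\frac1{c+y}+\frac{c}{1+cy}\Big),\qquad D=\frac{c}{1-c^2}+\frac{1+2cy+y^2}{(c+y)(1+cy)} .
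$$

For $c>0$ we have $D>0$ and $dc/dy<0$. At the line center, $k=2\sqrt{1-c^2}/(1+c)^2$. This central value of $c$ is positive and decreases with $k$, and $c$ increases away from the center.

Differentiating the first relation in Eq. (25), we obtain

$$
2D\,\frac{d|Z|^2}{dy}=\frac{2c^2-1}{1-c^2}+\frac{c(1-c^2)}{(c+y)(1+cy)}\ \ge\ \frac{c^3+c-1}{1-c^2}, \tag{26}
$$

with equality at $y=1$. If $c^3+c>1$ at the center, the whole line decreases with $|x|$ from a nondegenerate maximum. If $c^3+c<1$ there, the center is a local minimum. The lines therefore merge at

$$
c_*^3+c_*=1,\qquad c_*=0.6823,\qquad k_*=\frac{2\sqrt{1-c_*^2}}{(1+c_*)^2}=0.5166 .
$$

This is well inside the range $k\le3/2$.

To transfer this conclusion to $F(N)$, we need the first two $x$-derivatives of $z_\pm$ to converge as well. By the Stirling and Euler-Maclaurin formulas, $p_m^\pm$ has the Laplace form $\exp[-2NV(t)]$ times a smooth amplitude expansion, where

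$$
t=\frac{m}{2N},\qquad V'(t)=\ln\{t[1+(x\pm kt)^2]\}.
$$

For $0\le k\le3/2$, $V$ has a single nondegenerate minimum. Laplace's method then expands $z_\pm$ to any order in $1/N$, with smooth coefficients and uniformly for bounded $x$.

Truncate the expansion so that the remainder is $O(N^{-9})$. The $x$-derivatives of the logarithm of the unnormalized weight are $O(m)$. Moreover, $p_{m+1}/p_m\le2N/(m+1)$, so the moments of $m$ are bounded by those of a Poisson variable of mean $2N$. The third derivative of the remainder is therefore $O(N^3)$. Finite differences with step $N^{-4}$ now bound its first two derivatives by $O(1/N)$.

Together with the tail bound, this proves $F(N)/N\to2/k_*$. Thus

$$
\Omega_2\simeq\frac{(1+c_*)^2}{\sqrt{1-c_*^2}}\,\frac{\chi^2N}{\kappa}=3.871\,\frac{\chi^2N}{\kappa}=4.60\,\frac{\chi^2\langle n\rangle}{\kappa}, \tag{27}
$$

where $\langle n\rangle=N(1+c_*)/2$ is the photon number at the line center. Because Eq. (14) is uniform in $N$, this law also holds when $N$ and $\chi/\kappa$ grow together at any relative rate. The factorized equations lead to the same relations (25), so they give the correct coefficient in this regime.

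The required drive can be reduced by compensating the Stark shift. For $\delta=-2\chi N$, that is $s=-k$, Eqs. (16) and (21) give $u_\pm=0$ at $x=0$. The center then has full transmission for all $\Omega\ge4\chi^2N/3\kappa$. This bound is 2.9 times smaller than the threshold (27).

### Range of validity

The parameters of Ref. [4] are $\chi/2\pi=4.1$ MHz, $\kappa/2\pi=1$ MHz and $T_2=2.65\ \mu$s. They give $r\approx1$ and a zero-power threshold $\Omega_2/2\pi\approx35$ MHz. However, $\varepsilon\approx0.3$ for that device, so these are only leading-order estimates. A quantitative test needs smaller $\varepsilon$ and a qubit anharmonicity well above $\Omega_2$.

Our results do not cover drives so weak that the lines sit near $\pm\chi$, or the bistable region at large $N$. Between regimes (i) and (ii), $F$ is determined by the series (11) through Eq. (22), but we have not reduced it to an elementary expression.

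## VI. Conclusions

We have obtained the transmission of a resonator coupled to a driven qubit across the motional-averaging transition, at any probe power and without factorizing correlators. For $\chi\gg\kappa\gg\Gamma_2$, it is a weighted sum of the fields of two Kerr oscillators with opposite nonlinearities. Qubit decoherence and photon shot noise set the weights. The merging threshold starts at $2.058\,\chi^2/\kappa$, initially falls if the qubit is sufficiently coherent, and grows as $3.871\,\chi^2N/\kappa$ at high power. For a strong probe, the line shape is given by algebraic equations at any ratio of dispersive shift to linewidth.
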